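\documentclass[reqno, 11pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\b}{\mathbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\md}[1]{\ (\textnormal{mod}\ #1)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

\title[Averages over forms without major arcs]
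{Averages of arithmetic functions over forms in many variables without major arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Destagnol and Sofos showed that the distribution of an arithmetic function in
progressions determines its average over the values of a smooth form of degree $d$
in more than $2^d(d-1)$ variables. We give a short, self-contained proof.
Birch's asymptotic formula is replaced by one inequality, which says that the number
of representations of an integer changes little under a short and highly divisible shift.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Counting the prime values of a form $f$, or its values that are sums of two squares,
amounts to summing a function $k:\N\to\mathbb C$ over the integers $f(\b t)$.
One expects these integers to be biased only by their size and by their residue class
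modulo a highly divisible number $W$. The average of $k(f(\b t))$ should then be
determined by the averages of $k$ over progressions modulo $W$.
Destagnol and Sofos~\cite[Theorem 1.1]{DS} proved this for smooth forms in many variables,
and Destagnol--Lyczak--Sofos~\cite{DLS} extended their argument to systems.

The proof in~\cite{DS} imports from Birch~\cite{Birch} an asymptotic formula, with a power
saving, for the number of solutions of $f(\b t)=\nu$, together with bounds for complete
exponential sums and oscillatory integrals. It then truncates the Euler product of the
singular series, sums by parts, and identifies the real density by Gaussian smoothing.
We prove the theorem directly from Weyl differencing. There is no dissection into major
and minor arcs, no complete exponential sum, no singular series and no smoothing.

\subsection{The general result}
We keep the notation of~\cite{DS}. Let $k:\N\to\mathbb C$ be arbitrary, let
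$\omega:[1,\infty)\to\mathbb C$ be continuous, and let $\rho(a,q)$ be complex numbers indexed
by $q\in\N$ and $a\in\Z/q\Z$. Put
\[
E(x,q):=\sup_{1\leq y\leq x}\ \max_{a\in\Z/q\Z}
\Bigg|\sum_{\substack{1\leq m\leq y\\ m\equiv a\md q}}k(m)
-\rho(a,q)\int_1^y\omega(t)\dd t\Bigg|,
\]
with $E(x,q)=0$ when $x<1$.

\begin{definition}\label{def:box}
A form $f\in\Z[x_1,\ldots,x_n]$ is \emph{smooth} if $\nabla f$ has no zero in
$\mathbb C^n\setminus\{\b 0\}$. We write $\cB$ for a product of $n$ closed subintervals of
$[-1,1]$, each of length at most $1$, and we set $b:=2\max_{\cB}|f|$.
\end{definition}

\begin{definition}\label{def:W}
Given $z\geq2$ and positive integers $m_p=m_p(z)$ for the primes $p\leq z$, put
\[
W_z:=\prod_{p\leq z}p^{m_p},\qquad
\widetilde\epsilon(z):=\sum_{p\leq z}p^{-1-m_p}.
\]
\end{definition}

For $f$ of degree $d$ and $s\in\{-1,1\}$, the two factors of the main term are
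\[
\cI(P):=\int\limits_{\substack{\b t\in\cB\\ sf(\b t)>P^{-d}}}\omega(P^dsf(\b t))\dd\b t,
\qquad
\Sigma(z):=\sum_{\b t\in(\Z/W_z\Z)^n}\frac{\rho(sf(\b t),W_z)}{W_z^{n-1}}.
\]

\begin{theorem}\label{thm:main}
Let $f\in\Z[x_1,\ldots,x_n]$ be a smooth form of degree $d\geq1$, where $n>2^d(d-1)$.
There is $c=c(f)>0$ such that, for all $s,\cB,z,m_p,k,\omega,\rho$ as above and all $P\geq1$,
\[
\frac1{P^n}\sum_{\substack{\b t\in\Z^n\cap P\cB\\ sf(\b t)>0}}k(sf(\b t))
=\cI(P)\Sigma(z)
+O\left(\frac{\|k\|_1}{P^d}\big(\widetilde\epsilon(z)+z^{-c}\big)
+\frac{E(bP^d,W_z)W_z}{P^d}\right).
\]
Here $\|k\|_1:=\sum_{1\leq\nu\leq bP^d}|k(\nu)|$, and the implied constant depends only on $f$.
\end{theorem}

This contains~\cite[Theorem 1.1]{DS}, which has the further error term $\|k\|_1P^{-d-\delta}$
and assumes that $P$ is large and $\widetilde\epsilon(z)\to0$.

Two observations make the proof short. Let $r(\nu)$ be the normalised number of solutions of
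$f(\b t)=\nu$. First, Weyl's inequality and the triangle inequality show that $r(\nu+h)$ is
close to $r(\nu)$ when $h$ is small compared with $P^d$ and divisible by all small integers
(Lemma~\ref{lem:shift}). Hence $r(\nu)$ is close to its mean over a short progression, and
this mean is an elementary lattice point count. Second, although this saves only a power of
$\log P$, nothing more is needed. If $W_z\leq P^d$ then $z\ll\log P$, while if $W_z>P^d$
then $\|k\|_1\ll E(bP^d,W_z)W_z$.

\begin{remark}
The model modulo $W_z$ and the use of partial summation come from~\cite{DS}.
Deducing a local limit theorem from a global one and smoothness under shifts is a
standard device in probability; see R\"ollin--Ross~\cite{RR} and
Bollob\'as--Riordan~\cite[\S3]{BR}. Here it is applied to size and divisibility
simultaneously. Our proof of Weyl's inequality follows Davenport~\cite{Dav} and
Birch~\cite{Birch}, with Bernert's proof~\cite[\S6]{Bernert} of the shrinking lemma.
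One use of H\"older's inequality avoids the customary factor $P^\epsilon$; estimates without
this factor are familiar from Diophantine inequalities, see Wooley~\cite{Wooley}.
Economical versions of the circle method that retain the major arcs and the singular series
are given by Biggs--Brandes~\cite{BB} and Wang~\cite[\S2]{Wang}.
\end{remark}

\subsection{A version for fixed moduli}
The qualitative form of the result~\cite[Theorem 1.2]{DS} follows in a few lines,
and the hypothesis made there on the size or sign of $\rho$ is not needed.

\begin{theorem}\label{thm:fixed}
Keep the setting of Theorem~\ref{thm:main}, with $b>0$, and let
$\Omega(x):=\int_1^x\omega(t)\dd t$. Assume that
\begin{itemize}
\item $\Omega(x)\neq0$ and $\sum_{m\leq x}|k(m)|\ll|\Omega(x)|$ for all large $x$;
\item $E(x,q)=o(|\Omega(x)|)$ as $x\to\infty$, for each fixed $q$;
\item $P^d|\cI(P)|\gg|\Omega(bP^d)|$ for all large $P$.
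\end{itemize}
If $m_p(z)\to\infty$ as $z\to\infty$ for each prime $p$, then
\[
\lim_{P\to\infty}\frac1{P^n\cI(P)}
\sum_{\substack{\b t\in\Z^n\cap P\cB\\ sf(\b t)>0}}k(sf(\b t))
=\lim_{z\to\infty}\Sigma(z).
\]
In particular, both limits exist and the second does not depend on the exponents $m_p(z)$.
\end{theorem}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:fixed}}

Replacing $f$ by $sf$, we take $s=1$. We assume that $d\geq2$, leaving linear forms to
\S\ref{ss:linear}, and fix any $c$ with
\[
0<c<\frac{n}{2^{d-1}(d-1)}-2.
\]
Implied constants depend only on $f$ and $c$; note that $b\ll1$. We write
$\e(x)=\e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$.
For $\nu\in\Z$ and $W\in\N$ let
\[
r(\nu):=\frac{\#\{\b t\in\Z^n\cap P\cB:f(\b t)=\nu\}}{P^{n-d}},\qquad
\sigma_W(\nu):=\frac{\#\{\b t\in(\Z/W\Z)^n:f(\b t)\equiv\nu\md W\}}{W^{n-1}}.
\]
The divisibility of $W$ is measured by
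\[
\eta(W):=\sum_{q\in\N,\ q\nmid W}q^{-1-c}.
\]
Finally, for $\alpha\in\R$ and $q\in\N$ put
\[
S(\alpha):=P^{-n}\sum_{\b t\in\Z^n\cap P\cB}\e(\alpha f(\b t)),\qquad
D_q(\alpha):=q+P^d\|q\alpha\|,\qquad D(\alpha):=\min_{q\in\N}D_q(\alpha).
\]
We use Weyl's inequality in the following form, which is proved in \S\ref{s:weyl}.

\begin{lemma}\label{lem:weyl}
For all $P\geq1$ and $\alpha\in\R$ we have $S(\alpha)\ll D(\alpha)^{-2-c}$.
\end{lemma}

The next lemma takes the place of Birch's asymptotic formula.

\begin{lemma}\label{lem:shift}
For all $\nu\in\Z$ and $h\in\N$ we have $r(\nu+h)-r(\nu)\ll\eta(h)+hP^{-d}$.
\end{lemma}

\begin{proof}
Since $r(\nu)=P^d\int_0^1S(\alpha)\e(-\nu\alpha)\dd\alpha$, Lemma~\ref{lem:weyl} gives
\[
r(\nu+h)-r(\nu)\ll\sum_{q=1}^\infty P^d\int_0^1
\frac{\|h\alpha\|}{D_q(\alpha)^{2+c}}\dd\alpha.
\]
The map $\alpha\mapsto q\alpha$ preserves measure on $\R/\Z$, so for $\theta>0$ we have
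\[
P^d\int_0^1D_q(\alpha)^{-1-\theta}\dd\alpha
\leq2\int_0^\infty(q+u)^{-1-\theta}\dd u=\frac{2}{\theta q^{\theta}}.
\]
If $q\nmid h$, we use $\|h\alpha\|\leq1$ and $\theta=1+c$ to see that the $q$-th term is
$O(q^{-1-c})$. If $q\mid h$, we use
$\|h\alpha\|\leq(h/q)\|q\alpha\|\leq(h/q)P^{-d}D_q(\alpha)$ and $\theta=c$ to see that it is
$O(hP^{-d}q^{-1-c})$. Now sum over $q$.
\end{proof}

Weyl's inequality also supplies the real density.

\begin{lemma}\label{lem:density}
The image under $f$ of Lebesgue measure on $\cB$ has a continuously differentiable
density $J:\R\to[0,\infty)$, which vanishes outside $[-b/2,b/2]$ and satisfies $J,J'\ll1$.
\end{lemma}

\begin{proof}
The measure is supported in $[-b/2,b/2]$ and has Fourier transform
$I(\gamma)=\int_{\cB}\e(\gamma f(\b t))\dd\b t$. Fix $\gamma$ and let $P\to\infty$.
The Riemann sums $S(\gamma P^{-d})$ tend to $I(\gamma)$. For large $P$ we have
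$D_q(\gamma P^{-d})=q(1+|\gamma|)$ whenever $q\leq1+|\gamma|$, and hence
$D(\gamma P^{-d})=1+|\gamma|$. Thus $I(\gamma)\ll(1+|\gamma|)^{-2-c}$ by Lemma~\ref{lem:weyl}.
By Fourier inversion the measure has density $J(u)=\int_\R I(\gamma)\e(-\gamma u)\dd\gamma$,
and we may differentiate once under the integral sign.
\end{proof}

We can now evaluate $r(\nu)$ by averaging over shifts.

\begin{lemma}\label{lem:small}
For all $V\in\N$, $P\geq V$ and $\nu\in\Z$ we have
\[
r(\nu)=\sigma_V(\nu)J(\nu P^{-d})+O\big(\eta(V)+V^2P^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Put $u=\nu P^{-d}$, $H=\lceil P^{d-1/2}\rceil$ and $\ell=HVP^{-d}\asymp VP^{-1/2}$, and let
$\cR=\{\b x\in\cB:u<f(\b x)\leq u+\ell\}$.
Since $\eta(jV)\leq\eta(V)$, Lemma~\ref{lem:shift} shows that $r(\nu)$ differs by
$O(\eta(V)+\ell)$ from
\begin{equation}\label{eq:mean}
\frac1H\sum_{j=1}^Hr(\nu+jV)
=\frac{P^{d-n}}{H}\,\#\{\b t\in\Z^n\cap P\cR:f(\b t)\equiv\nu\md V\}.
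\end{equation}
As $\b t$ runs through one residue class modulo $V$, the points $\b t/P$ are the centres of a
tiling of $\R^n$ by closed cubes of side $V/P\leq1$. Consider a cube that meets the boundary of
$\cR$. Either it meets the boundary of $\cB$, or it lies in $\cB$ and $f$ is within $O(V/P)$ of
$u$ or of $u+\ell$ throughout the cube. As $J$ is bounded, these cubes have total volume $O(V/P)$.
The class therefore has $(P/V)^n(\vol\cR+O(V/P))$ points in $P\cR$.

There are $V^{n-1}\sigma_V(\nu)$ classes to count, and
$\vol\cR=\int_u^{u+\ell}J=\ell J(u)+O(\ell^2)$. Hence~\eqref{eq:mean} equals
\[
\frac{\sigma_V(\nu)}{\ell}\big(\vol\cR+O(V/P)\big)
=\sigma_V(\nu)\big(J(u)+O(VP^{-1/2})\big).
\]
The trivial bound $\sigma_V(\nu)\leq V$ completes the proof.
\end{proof}

The left side in Lemma~\ref{lem:small} does not depend on $V$. This lets us pass to a
modulus of any size.

\begin{lemma}\label{lem:any}
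For all $W\in\N$, $P\geq1$ and $\nu\in\Z$ we have
\[
r(\nu)=\sigma_W(\nu)J(\nu P^{-d})+O\big(\eta(W)+(\log2P)^{-c}\big).
\]
\end{lemma}

\begin{proof}
We claim that for all $V,W\in\N$,
\begin{equation}\label{eq:compare}
\sigma_V(\nu)-\sigma_W(\nu)\ll\eta(V)+\eta(W).
\end{equation}
The claim involves neither $\cB$ nor $P$, so to prove it we may take $\cB=[0,1]^n$ and fix
$u=u(f)$ with $J(u)>0$. Choose integers $\nu_P\equiv\nu\md{VW}$ with $\nu_PP^{-d}\to u$.
Apply Lemma~\ref{lem:small} to $\nu_P$ with each of the two moduli, subtract, and let
$P\to\infty$. This gives~\eqref{eq:compare}.

Returning to the given $\cB$ and $P$, let $y$ be the largest positive integer for which
$V:=\lcm(1,\ldots,y)$ is at most $P^{1/8}$. Chebyshev's bound $\log\lcm(1,\ldots,y+1)\ll y$
gives $y\gg\log2P$. Therefore
\[
\eta(V)+V^2P^{-1/2}\ll y^{-c}+P^{-1/4}\ll(\log2P)^{-c},
\]
and the result follows from Lemma~\ref{lem:small}, \eqref{eq:compare} and $J\ll1$.
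\end{proof}

\subsection{The proof of Theorem~\ref{thm:main} for $d\geq2$}\label{ss:main}
Write $W=W_z$, $X=bP^d$ and $E=E(X,W)$. We may assume that $X\geq1$, since otherwise the sum in
the theorem and $\cI(P)$ both vanish. For $a\in\Z/W\Z$ and a bounded measurable function $\phi$ let
\[
\Delta_a(\phi):=\sum_{\substack{1\leq\nu\leq X\\ \nu\equiv a\md W}}k(\nu)\phi(\nu P^{-d})
-\rho(a,W)\int_1^X\omega(t)\phi(tP^{-d})\dd t.
\]
Taking differences and one-sided limits in the definition of $E$ gives
\begin{equation}\label{eq:interval}
|\Delta_a(\b 1_U)|\leq2E\quad\text{for every interval $U$, including a single point.}
\end{equation}
On $[0,b]$ we have $J=-\int_0^bJ'(v)\b 1_{[0,v]}\dd v$, because $J(b)=0$. Hence
\begin{equation}\label{eq:parts}
\Delta_a(J)\ll E.
\end{equation}

The left side of the theorem is $P^{-d}\sum_{1\leq\nu\leq X}k(\nu)r(\nu)$. By the definition
of $J$ we have $\int_1^X\omega(t)J(tP^{-d})\dd t=P^d\cI(P)$, so Lemma~\ref{lem:any} turns the
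left side into
\[
\sum_{a\in\Z/W\Z}\sigma_W(a)\left(\rho(a,W)\cI(P)+\frac{\Delta_a(J)}{P^d}\right)
+O\left(\frac{\|k\|_1}{P^d}\big(\eta(W)+(\log2P)^{-c}\big)\right).
\]
Since $\sum_a\sigma_W(a)\rho(a,W)=\Sigma(z)$ and $\sum_a\sigma_W(a)=W$, the sum over $a$ is
$\cI(P)\Sigma(z)+O(EWP^{-d})$ by~\eqref{eq:parts}.

Two error terms remain. A positive integer that does not divide $W$ either exceeds $z$ or is a
multiple of $p^{1+m_p}$ for some $p\leq z$. Thus
\[
\eta(W)\leq\sum_{q>z}q^{-1-c}+\zeta(1+c)\sum_{p\leq z}p^{-(1+m_p)(1+c)}
\ll z^{-c}+\widetilde\epsilon(z).
\]
If $W\leq P^d$, Chebyshev's bound $z\ll\sum_{p\leq z}\log p\leq\log W$ gives
$(\log2P)^{-c}\ll z^{-c}$. If $W>P^d$, we apply~\eqref{eq:interval} to single points. This gives
$|k(\nu)|\leq2E$ for $1\leq\nu\leq X$, so that $\|k\|_1\leq2EX\ll EW$. In both cases
\[
\|k\|_1(\log2P)^{-c}\ll\|k\|_1z^{-c}+EW,
\]
which proves the theorem. \qed

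\subsection{The proof of Theorem~\ref{thm:main} for $d=1$}\label{ss:linear}
Take $c=1$. The argument of \S\ref{ss:main} applies once we have a density $J$ that
satisfies~\eqref{eq:parts} and Lemma~\ref{lem:any}. Let $L$ be the Euclidean length of the
coefficient vector of $f$ and let $g$ be the greatest common divisor of its entries. Take
\[
J(u)=L^{-1}\vol_{n-1}\{\b x\in\cB:f(\b x)=u\}\ll1,
\]
where $\vol_0$ is cardinality. The sets $\{J>v\}$ are intervals. This is clear for $n=1$, and for
$n\geq2$ it follows from Brunn's theorem, which says that $J^{1/(n-1)}$ is concave on $f(\cB)$.
Writing $J=\int_0^{\sup J}\b 1_{\{J>v\}}\dd v$, we deduce~\eqref{eq:parts}
from~\eqref{eq:interval}.

The equation $f(\b t)=\nu$ has no integer solution if $g\nmid\nu$. Otherwise its solutions form
a translate of a fixed lattice of rank $n-1$ and covolume $L/g$. Counting them in a convex set of
diameter $O(P)$ gives $r(\nu)=g\b 1_{g\mid\nu}J(\nu/P)+O(1/P)$. Moreover
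$\sigma_W(\nu)=g'\b 1_{g'\mid\nu}$, where $g'=\gcd(g,W)$. This proves Lemma~\ref{lem:any} when
$g\mid W$. When $g\nmid W$ the lemma is trivial, since $\eta(W)\geq g^{-2}$ and $r,\sigma_W,J\ll1$.
\qed

\subsection{The proof of Theorem~\ref{thm:fixed}}
Let $Q(P)$ be the expression under the first limit. Theorem~\ref{thm:main} and the three
assumptions give a constant $K$, independent of $z$, such that for each fixed $z\geq2$,
\[
\limsup_{P\to\infty}|Q(P)-\Sigma(z)|\leq K\big(\widetilde\epsilon(z)+z^{-c}\big).
\]
As $p^{-1-m_p(z)}\leq p^{-2}$, the right side tends to $0$ as $z\to\infty$ by dominated
convergence. Hence $Q(P)$ converges by Cauchy's criterion, and $\Sigma(z)$ has the same limit. \qed

\section{Proof of Weyl's inequality}\label{s:weyl}

For $\b x\in\R^n$ write $|\b x|=\max_i|x_i|$ and $\|\b x\|=\max_i\|x_i\|$.
We begin with Davenport's shrinking lemma, following Bernert~\cite[\S6]{Bernert}.

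\begin{lemma}\label{lem:shrink}
Let $M$ be a real symmetric $n\times n$ matrix, let $m\in\N$, and let $A,\epsilon>0$ satisfy
$2nA\epsilon<1$. Then
\[
\#\{\b y\in\Z^n:|\b y|\leq A,\ \|M\b y\|\leq\epsilon\}
\leq m^n\,\#\{\b y\in\Z^n:|\b y|\leq2A/m,\ \|M\b y\|\leq2\epsilon/m\}.
\]
\end{lemma}

\begin{proof}
To each $\b y$ counted on the left attach one $\b w\in\Z^n$ with $|\b w-M\b y|\leq\epsilon$.
For two such pairs, the symmetry of $M$ gives
\[
\b y\cdot\b w'-\b y'\cdot\b w=\b y\cdot(\b w'-M\b y')-\b y'\cdot(\b w-M\b y).
\]
This is an integer of modulus at most $2nA\epsilon<1$, so it is zero. The pairs $(\b y,\b w)$
thus span an isotropic subspace for the standard symplectic form on $\R^{2n}$. They therefore
generate a subgroup of $\Z^{2n}$ of rank at most $n$, and lie in at most $m^n$ classes modulo $m$.
Fix a pair $(\b y',\b w')$ in each occupied class. For every pair $(\b y,\b w)$ in that class,
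$(\b y-\b y')/m$ is counted on the right.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:weyl}}
For $\b h=(\b h_1,\ldots,\b h_{d-1})\in(\Z^n)^{d-1}$ put $|\b h|=\max_j|\b h_j|$ and
\[
\Psi(\b h):=(\b h_1\cdot\nabla)\cdots(\b h_{d-1}\cdot\nabla)\nabla f\in\Z^n.
\]
This is linear in each $\b h_j$. The matrix of each of these linear maps is a Hessian, and so is
symmetric. Also $\Psi(\b x,\ldots,\b x)=(d-1)!\,\nabla f(\b x)$.

Choose $C=C(f)>0$ with $|\Psi(\b h)|\leq C|\b h|^{d-1}$, and define $H>0$ and $\lambda>1$ by
\[
D(\alpha)=(C+2)H^{d-1},\qquad \lambda=\frac{n}{2^{d-1}(d-1)(2+c)}.
\]
We must show that
\begin{equation}\label{eq:goal}
|S(\alpha)|^{2^{d-1}\lambda}\ll H^{-n}.
\end{equation}
Dirichlet's approximation theorem gives $q\leq P^{d/2}$ with $\|q\alpha\|\leq P^{-d/2}$. Hence
$D(\alpha)\leq2P^{d/2}\leq2P^{d-1}$ and $H\leq P$. Since $S(\alpha)\ll1$, we may also assume that
$H\geq1$.

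For a box $\mathscr C$ with sides of length at most $P$ and a real polynomial $F$ one has
\[
\bigg|\sum_{\b t\in\Z^n\cap\mathscr C}\e(F(\b t))\bigg|^2
=\sum_{\substack{\b y\in\Z^n\\|\b y|\leq P}}\
\sum_{\b t\in\Z^n\cap\mathscr C\cap(\mathscr C-\b y)}\e\big(F(\b t+\b y)-F(\b t)\big).
\]
Apply this $d-1$ times to $S(\alpha)$, using the Cauchy--Schwarz inequality in between.
The innermost sum is then over a box and has phase $\alpha\Psi(\b h)\cdot\b t$ plus a constant.
Summing the geometric series gives
\[
|S(\alpha)|^{2^{d-1}}\ll P^{-n(d-1)}\sum_{|\b h|\leq P}\
\prod_{i=1}^n\big(1+P\|\alpha\Psi_i(\b h)\|\big)^{-1}.
\]
There are $O(P^{n(d-1)})$ terms, so H\"older's inequality yields
\[
|S(\alpha)|^{2^{d-1}\lambda}\ll P^{-n(d-1)}\sum_{|\b h|\leq P}\
\prod_{i=1}^n\big(1+P\|\alpha\Psi_i(\b h)\|\big)^{-\lambda}.
\]

Put $\epsilon=1/(5nP)$ and fix $\b h_2,\ldots,\b h_{d-1}$. Sort the vectors $\b h_1$ according to
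the cube $\epsilon(\b j+[0,1)^n)$, $\b j\in\Z^n$, that contains the representative of
$\alpha\Psi(\b h)$ modulo $\Z^n$ in $[-\frac12,\frac12)^n$. For such $\b h_1$ the product above is
$O(\prod_i(1+|j_i|)^{-\lambda})$, and this bound is summable over $\b j\in\Z^n$ because $\lambda>1$.
The difference $\b y$ of two vectors belonging to the same cube satisfies $|\b y|\leq2P$ and
$\|\alpha\Psi(\b y,\b h_2,\ldots,\b h_{d-1})\|\leq\epsilon$. It follows that
\[
|S(\alpha)|^{2^{d-1}\lambda}\ll
P^{-n(d-1)}\,\#\{\b h:|\b h|\leq2P,\ \|\alpha\Psi(\b h)\|\leq\epsilon\}.
\]
Now apply Lemma~\ref{lem:shrink} to $\b h_1,\ldots,\b h_{d-1}$ in turn, with $A=2P$ and
$m=\lceil4P/H\rceil\leq5P/H$. Each step multiplies the tolerance by $2/m\leq H/P\leq1$, so the
hypothesis of the lemma continues to hold. We obtain
\begin{equation}\label{eq:shrunk}
|S(\alpha)|^{2^{d-1}\lambda}\ll
H^{-n(d-1)}\,\#\{\b h:|\b h|\leq H,\ \|\alpha\Psi(\b h)\|\leq H^{d-1}P^{-d}\}.
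\end{equation}

Every $\b h$ counted in~\eqref{eq:shrunk} has $\Psi(\b h)=\b 0$. Indeed, if $q=|\Psi_i(\b h)|$ were
non-zero, we would have $D_q(\alpha)\leq(C+1)H^{d-1}<D(\alpha)$.

Finally, fix the differences $\b h_j-\b h_1$ for $2\leq j\leq d-1$, which can be done in
$O(H^{n(d-2)})$ ways. Then $\Psi(\b h)=\b 0$ is a system of $n$ equations of degree $d-1$ in
$\b h_1$, with leading part $(d-1)!\,\nabla f(\b h_1)$. As $f$ is smooth, the corresponding $n$
hypersurfaces in $\mathbb P^n(\mathbb C)$ have no common point at infinity. Their intersection is
therefore finite, and by B\'ezout's theorem it has at most $(d-1)^n$ points. The cardinality
in~\eqref{eq:shrunk} is thus $O(H^{n(d-2)})$, which proves~\eqref{eq:goal}. \qed

\begin{thebibliography}{99}

\bibitem{Bernert}
C. Bernert, \emph{The singular series of a cubic form in many variables and a new proof of
Davenport's Shrinking Lemma}, arXiv:2310.02036.

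\bibitem{BB}
K. D. Biggs and J. Brandes, \emph{A minimalist version of the circle method and Diophantine
problems over thin sets}, arXiv:2304.07891.

\bibitem{Birch}
B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962),
245--263.

\bibitem{BR}
B. Bollob\'as and O. Riordan, \emph{Counting connected hypergraphs via the probabilistic method},
arXiv:1404.5887.

\bibitem{Dav}
H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities},
2nd ed., Cambridge University Press, 2005.

\bibitem{DLS}
K. Destagnol, J. Lyczak and E. Sofos, \emph{Local solubility in generalised Ch\^atelet varieties},
arXiv:2504.11388.

\bibitem{DS}
K. Destagnol and E. Sofos, \emph{Averages of arithmetic functions over polynomials in many
variables}, arXiv:2409.18116.

\bibitem{RR}
A. R\"ollin and N. Ross, \emph{Local limit theorems via Landau--Kolmogorov inequalities},
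arXiv:1011.3100.

\bibitem{Wang}
N. Wang, \emph{Birch-type results for homogeneous forms with friable coordinates},
arXiv:2612.19894.

\bibitem{Wooley}
T. D. Wooley, \emph{On Diophantine inequalities: Freeman's asymptotic formulae},
Bonner Math. Schriften \textbf{360} (2003).

\end{thebibliography}

\end{document}
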